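\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bits}{\{0,1\}}
\newcommand{\F}{\mathbb F}

\title{A Short Proof of the Sharp Bound for Selector Advice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Ben Daniel recently found how much advice is needed to decide a set of
$n$-bit strings by querying its selector. With $n$ nonadaptive comparisons,
$n^2/4+O(n)$ bits are enough. No randomized decoder with polynomially many
queries can do with fewer than $n^2/4-O(n\log n)$, even if it queries an
extension of individual degree two. We give a short, self-contained proof
of both bounds.

The upper bound uses a distribution on a tournament whose Shannon entropy
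is also the number of samples that should be drawn from it. The lower
bound inserts one misclassified vertex into a random instance. This shows
that, for small $k$, making $k+1$ errors is at least twice as likely as
making $k$, unless the latter is already very unlikely.
\end{abstract}

\section{Introduction}
Given two strings, a selector for a language $L$ returns one of them, and
the returned string lies in $L$ if either one does. On the strings of
length $n$ this defines a tournament in which members beat nonmembers.
How long must an advice word be if, together with a few edges of this
tournament, it is to decide every input? Ko~\cite{Ko} observed that about
$n$ members can be chosen so that every other member beats one of them.
Their names take about $n^2$ bits. Ben Daniel~\cite{BD2} proved that the
optimal length is asymptotically a quarter of this. We give a simpler
proof of that theorem.

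\paragraph{Prior work.}
Languages with polynomial-time selectors were introduced by
Selman~\cite{Sel}. Hemaspaandra and Torenvliet~\cite{HT} showed that linear
advice is enough for a nondeterministic decoder. For decoders with
polynomially many Boolean queries, Ben Daniel~\cite{BD1} placed the leading
coefficient between $1/4$ and $1/2$. He then lowered the upper bound to
$1/4$ and proved the lower bound for degree-two
queries~\cite[Theorem~1.1]{BD2}. We know of no other proof of that result.

Our argument keeps the outline of these two papers. The random codebook,
the idea of choosing anchors by Brouwer's theorem, the hidden cores, the
run on an input of ambiguous membership, the bound on discovered cores
and the final amplification all come from them. Lemma~\ref{lem:mask} is a
form of the privacy lemma and product criterion
of~\cite[Section~6.1]{BD2}, and its polynomials go back to Aaronson and
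Wigderson~\cite[Section~4]{AW}. We prove each of these ingredients where it
is used. What changes is the central step of each direction: the count of
covers and the count of errors.

\paragraph{The model.}
Let $V=\bits^n$ and $N=2^n$, with $n\ge1$. A tournament on $V$ is given by
its table $E$, where $E(x,y)=1$ if $x$ beats $y$ and $E(x,y)=0$ otherwise.
In the first case we write $x\succ y$. A \emph{legal cut} is a tournament
together with a set $P\subseteq V$ such that $x\succ y$ whenever $x\in P$
and $y\notin P$. A decoder is given $x\in V$ and an advice word, and must
decide whether $x\in P$. The advice is \emph{ordinary}: it may depend on
the cut and on the whole oracle, but not on $x$ or on the decoder's coins.
Only queries and advice bits are charged.

A Boolean comparison reads one entry of $E$. A \emph{degree-two extension}
of $E$ consists of one polynomial over each finite field $\F$. It has $2n$
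variables, has degree at most two in each of them, and equals $E$ on
$V\times V$. An algebraic query $(\F,y,y')$, with $y,y'\in\F^n$, returns the
value of this polynomial at $(y,y')$. Comparisons are a special case.
Logarithms are binary.

\begin{theorem}[The advice threshold]\label{thm:main}
\leavevmode
\begin{enumerate}
\item One computable deterministic decoder decides every legal cut, at every
length $n$, from $n^2/4+7n/2+O(\log n)$ advice bits and at most $n$
nonadaptive Boolean comparisons.
\item Let a randomized decoder make at most $q\ge1$ adaptive algebraic
queries at length $n$, and suppose that
\[
 h=\left\lfloor\frac{n-\log(n^3q)}2\right\rfloor-4
\]
is positive. Then there are a legal cut and a degree-two extension for
which no advice word of length at most $h^2-5$ gives error at most $1/3$
on every input.
\end{enumerate}
\end{theorem}

If $q$ is polynomial in $n$, then $h^2-5=n^2/4-O_q(n\log n)$. So this is
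Theorem~1.1 of~\cite{BD2} in full, with explicit constants.
Sections~\ref{sec:upper} and~\ref{sec:lower} prove the two parts. They use
only Brouwer's theorem, linear algebra, and the inequalities of Jensen,
Markov and Hoeffding. We do not treat the further results of~\cite{BD2},
such as those on games and on polynomial-time decoding.

\subsection{Why entropy gives the right number of anchors}
The advice names a short list of anchors on one side of the cut, such that
every other vertex of that side beats an anchor. Drawing $r$ anchors from a
distribution of entropy $H$ offers $rH$ bits of choice, so naming the list
should cost about $r(n-H)$ bits. If $r$ can be taken equal to $H$, this is
at most $n^2/4$.

In~\cite[Section~2]{BD2} the sample length is an additional coordinate of
the fixed point. That proof must keep the coordinate away from the ends of
its range, smooth the distribution, and bound a power moment for use in
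H\"older's inequality. We take the sample length to be the entropy from the
start. The normalizing constant of the fixed point is then exactly one,
and the samples miss at most one vertex on average. Missed vertices are
appended to the list, so Jensen's inequality suffices for the count.

\subsection{Why errors can be added one at a time}
Hide about $\sqrt N$ core vertices, each a member or a nonmember at random.
To afford a union bound over advice words, we must show that a fixed
decoder is right on all cores with probability about $2^{-n^2/4}$. The
proof in~\cite[Lemma~6.4]{BD2} exposes exponentially many runs in sequence.
It tracks which cores remain hidden, separates good rounds from bad ones,
compares stopped transcripts under two laws, and finishes with a
martingale estimate.

We compare instances that differ at one vertex. Suppose the decoder errs
on $k$ cores. Most vertices $x$ are untouched by all the runs on cores, so
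changing $x$ does not disturb those runs. Make $x$ a core on the side
opposite to the decoder's answer, and fix the few edges that the run on $x$
could notice. The decoder now errs on $k+1$ cores. There are so many
choices of $x$ that this outcome is the likelier one, and iterating leaves
little probability for $k=0$. Comparing neighbouring values of a count in
this way is the switching method of enumeration~\cite{McK}.

\paragraph{Open problems.}
A gap of order $n\log n$ remains between the two bounds. It would also be
useful to know whether Lemma~\ref{lem:entropy} can shorten the conditional
polynomial-time construction of~\cite[Section~5]{BD2}.

\section{Counting covers by entropy}\label{sec:upper}
A vertex $a$ \emph{misses} $x$ if $a\succ x$, and a tuple misses $x$ if all
its entries do. A \emph{cover} of $S\subseteq V$ is a tuple of vertices of
$S$, called anchors, that misses no vertex of $S$. If $S$ beats its
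complement, a cover misses exactly the vertices outside $S$. It therefore
decides membership in $S$ with one comparison per anchor.

The following distribution is a logit equilibrium, in the sense of McKelvey
and Palfrey~\cite{MP}, whose parameter is set to its own Shannon entropy.

\begin{lemma}[As many samples as bits of entropy]\label{lem:entropy}
Every nonempty tournament $S$ has a distribution $p$ of full support with
the following property. For every integer $r\ge H(p)$ and every $x\in S$,
a tuple of $r$ independent samples from $p$ misses $x$ with probability at
most $p(x)$.
\end{lemma}
\begin{proof}
For a distribution $p$ on $S$ put
\[
 s_p(x)=\Pr_{a\sim p}[a\succ x],\qquad
 d_p(x)=s_p(x)-\Pr_{a\sim p}[x\succ a],\qquad
 g_p(x)=\tfrac12e^{d_p(x)}.
\]
Then $s_p(x)\le(1+d_p(x))/2\le g_p(x)$. Antisymmetry gives
$\sum_xp(x)d_p(x)=0$, that is, $\sum_xp(x)\log g_p(x)=-1$.

The map that sends $p$ to the distribution proportional to $g_p^{H(p)}$ is
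continuous on the simplex. By Brouwer's theorem it has a fixed point, say
$p(x)=g_p(x)^H/W$ with $H=H(p)$. Taking logarithms and averaging over
$x\sim p$ gives $-H=-H-\log W$, so $W=1$. Hence
$s_p(x)^r\le s_p(x)^H\le g_p(x)^H=p(x)$, where $0^0=1$.
\end{proof}

\begin{lemma}[Covers are common]\label{lem:density}
Fix a tournament on $V$ and a set $S\subseteq V$ with $|S|\le N/2$. A
uniform tuple in $V^n$ has a prefix that covers $S$ with probability at
least $2^{-(n+1)^2/4-n-1}$.
\end{lemma}
\begin{proof}
The empty prefix covers the empty set, so assume $S\ne\varnothing$. Take
$p$ from Lemma~\ref{lem:entropy} and let $r=\lceil H(p)\rceil\le n-1$. For
$\mathbf a\in S^r$, let $u(\mathbf a)$ count the vertices of $S$ that
$\mathbf a$ misses. Under $\pi=p^{\otimes r}$ the mean of $u$ is at most
$\sum_xp(x)=1$. By Jensen's inequality,
\[
 \sum_{\mathbf a\in S^r}N^{-u(\mathbf a)}
 =\mathbb E_\pi\,2^{-\log\pi(\mathbf a)-nu(\mathbf a)}
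 \ge2^{rH(p)-n}\ge2^{r(r-1)-n}.
\]
The terms with $u(\mathbf a)>n-r$ add up to at most
\[
 (N/2)^rN^{-(n-r+1)}=2^{r(r-1)-n}\,2^{-(n-r)^2}\le\tfrac12\,2^{r(r-1)-n}.
\]
For each remaining $\mathbf a$, append the missed vertices in lexicographic
order. This gives a cover of length $r+u(\mathbf a)\le n$. A uniform tuple
begins with this cover with probability $N^{-r-u(\mathbf a)}$, and these
events are disjoint for different $\mathbf a$. Their total probability is
at least
\[
 \tfrac12N^{-r}\,2^{r(r-1)-n}=2^{-r(n+1-r)-n-1}\ge2^{-(n+1)^2/4-n-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
Let $b=\lceil(n+1)^2/4\rceil+3n+1$, and draw a list of $2^b$ independent
uniform tuples from $V^n$. Fix a tournament and a set $S$ with
$|S|\le N/2$. By Lemma~\ref{lem:density}, the probability that no listed
tuple has a prefix covering $S$ is at most $e^{-N^2}$. There are at most
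$2^{N^2}$ choices of the tournament and the set, so some list serves them
all. The decoder finds the first such list by exhaustive search, which
needs no queries.

Given a legal cut, let $S$ be its smaller side. If this is the complement
of $P$, reverse all edges, so that $S$ beats its complement in either case.
The advice gives the choice of side, the index of a listed tuple, and the
length of a prefix that covers $S$. This takes $1+b+\lceil\log(n+1)\rceil$
bits. The decoder compares its input with the at most $n$ anchors in that
prefix.
\end{proof}

\section{The lower bound by insertion}\label{sec:lower}
Fix integers $h,Q\ge1$ with $N\ge48h^24^hQ$, and put
\[
 \rho=8h^22^h/N,\qquad \beta=2^{-h^2}.
\]
These choices give $2Q\rho\le2^{-h}$ and $N/(6Q)\ge2\rho N$.

Give each vertex an independent \emph{type}: it is $+$ or $-$ with
probability $\rho/2$ each, and blank otherwise. Arrange the types in
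layers, with $+$ beating $-$ and both beating blank. Orient each pair
within a layer by an independent fair coin. Call the resulting table $E$,
and let $P$ be the $+$ layer. This is a legal cut. The vertices that are
not blank are the \emph{cores}, and $C$ is the set of cores. Finally, give
$E$ a \emph{random extension}, by choosing its polynomial uniformly and
independently in each field.

For a vertex $x$, the \emph{neutral table} $E^x$ is obtained by moving $x$
to a layer of its own between $+$ and $-$. It does not depend on the type
of $x$ or on the coins at $x$.

Until Section~\ref{sec:words}, $D$ is a fixed deterministic decoder that
has no advice and makes at most $Q$ queries on each input. Its runs on
different inputs all use the same extension.

\subsection{Which changes the queries cannot see}
A \emph{transcript} is a finite list of queries with their answers. Adaptive
runs of $D$ follow given paths of their decision trees exactly when the
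extension agrees with the transcripts of those paths.

The \emph{halves} of a query $(\F,y,y')$ are $y$ and $y'$. A transcript
$\tau$ \emph{addresses} $v\in V$ if, for some field $\F$, every multilinear
polynomial on $\F^n$ that vanishes at the halves of all $\F$-queries in
$\tau$ also vanishes at $v$. Write $A(\tau)$ for the set of addressed
vertices. It depends only on the queries, and it can only grow when queries
are added. If $\F$ witnesses that $v$ is addressed, then evaluation at $v$,
as a functional on multilinear polynomials, lies in the span of the
evaluations at those halves. Evaluations at distinct Boolean points are
linearly independent. Summing over fields, a transcript with $t$ queries
therefore addresses at most $2t$ vertices.

\begin{lemma}[Masking]\label{lem:mask}
Let $\tau,\sigma$ be transcripts. Suppose that every edge on which two
tables differ has one endpoint outside $A(\tau)$ and the other outside
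$A(\sigma)$. Then random extensions of the two tables are equally likely
to agree with both transcripts. In particular, taking $\sigma$ empty, the
probability of $\tau$ depends only on the edges inside $A(\tau)$.
\end{lemma}
\begin{proof}
The fields are independent, so consider one of them. For $u\notin A(\tau)$,
take a multilinear polynomial that equals one at $u$ and vanishes at the
halves of the queries in $\tau$. Multiply it by the multilinear indicator
of $u$. The product $f_u$ has individual degree at most two, vanishes at
the same halves, and is the indicator of $u$ on $V$. For
$v\notin A(\sigma)$, construct $f'_v$ from $\sigma$ in the same way.

The polynomials $f_u(y)f'_v(y')$ and $f'_v(y)f_u(y')$ have individual
degree at most two and vanish at every query of either transcript. On
$V\times V$ they are the indicators of $(u,v)$ and $(v,u)$. Some linear
combination of such polynomials thus extends the difference of the two
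tables and vanishes at all the queries. Adding it is a bijection between
their extensions that changes no answer.
\end{proof}

\subsection{Discovery and insertion}
\begin{lemma}[One run finds few cores]\label{lem:discovery}
Fix $x$, and run $D$ on $x$ with a random extension of $E^x$. The
probability that its transcript addresses at least $h$ cores other than
$x$ is at most $\beta$.
\end{lemma}
\begin{proof}
List the vertices other than $x$ in the order in which they become
addressed, breaking ties lexicographically. A vertex is listed when a
query is issued, before that query is answered. The list has at most $2Q$
entries.

Condition on the answers received before the $i$th entry $v$ is listed,
and on the types of the earlier entries. The answers determine $v$. The
answered queries address only $x$ and earlier entries, so by
Lemma~\ref{lem:mask} the probability of their answers depends only on the
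edges of $E^x$ among those vertices. These edges and the earlier types are
jointly independent of the type of $v$. Hence $v$ is a core with
conditional probability $\rho$. Any $h$ given positions of the list
therefore hold cores with probability at most $\rho^h$. A union bound over
positions gives $(2Q\rho)^h\le\beta$.
\end{proof}

Let $Z$ be the number of cores on which $D$ errs when it queries a random
extension of $E$, and put $z_k=\Pr[Z=k]$.

\begin{lemma}[Inserting one error]\label{lem:insert}
For every $k\ge0$ we have $(k+1)z_{k+1}\ge4h^2(z_k-3\beta)$.
\end{lemma}
\begin{proof}
Fix a vertex $x$. Let $\omega$ consist of the types and coins that do not
involve $x$. Let $\tau$ be the combined transcript of the runs on all cores
other than $x$, and let $\sigma$ be the transcript of the run on $x$. Let
$G_x$ be the event that exactly $k$ of the runs in $\tau$ are wrong and
$x\notin A(\tau)$. It is determined by $\omega$ and $\tau$.

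The tables $E$ and $E^x$ differ only on edges at $x$. By
Lemma~\ref{lem:mask}, the event $G_x$ has the same probability whichever of
them is extended and queried. Call a triple $(\omega,\tau,\sigma)$
\emph{suitable} if $G_x$ holds and $A(\sigma)$ contains fewer than $h$
cores other than $x$. By Lemma~\ref{lem:discovery}, when $E^x$ is used the
triple is suitable with probability at least $\Pr[G_x]-\beta$.

Fix a suitable triple. Require $x$ to have type $+$ if the run $\sigma$
rejects, and type $-$ if it accepts. Require also that every coin between
$x$ and another vertex of that type in $A(\sigma)$ fall as in $E^x$. Given
$\omega$, these requirements hold with probability at least
$(\rho/2)2^{-(h-1)}=\rho2^{-h}$. When they hold, $E$ and $E^x$ differ only
on edges $\{x,v\}$ with $v\notin A(\sigma)$, because the edges from $x$ to
other layers agree automatically. Since $x\notin A(\tau)$,
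Lemma~\ref{lem:mask} shows that $(\tau,\sigma)$ is then as likely under $E$
as under $E^x$. If it occurs under $E$, then $x$ is a misclassified core
and $Z=k+1$. Summing over the suitable triples gives
\begin{equation}\label{eq:insert}
 \Pr[x\text{ is a misclassified core and }Z=k+1]
 \ge\rho2^{-h}\bigl(\Pr[G_x]-\beta\bigr).
\end{equation}

Now sum over $x$. The left side becomes $(k+1)z_{k+1}$. For the right side,
Markov's inequality applied to $2^{|C|}$ gives
\[
 \Pr[|C|>N/(6Q)]\le2^{-2\rho N}(1+\rho)^N\le2^{-\rho N/2}\le\beta.
\]
If $|C|\le N/(6Q)$, then the cores and the vertices addressed by the
combined transcript of all their runs number at most $(2Q+1)|C|\le N/2$.
If also $Z=k$, then $G_x$ holds for every remaining vertex $x$. Thus
$\sum_x\Pr[G_x]\ge(N/2)(z_k-\beta)$, and \eqref{eq:insert} yields
\[
 (k+1)z_{k+1}\ge\rho2^{-h}\Bigl(\frac N2(z_k-\beta)-N\beta\Bigr)
 =4h^2(z_k-3\beta).\qedhere
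\]
\end{proof}

\subsection{From one decoder to all advice words}\label{sec:words}
\begin{theorem}[Success on every input]\label{thm:success}
The decoder $D$ is correct on every input with probability less than
$6\cdot2^{-h^2}$.
\end{theorem}
\begin{proof}
If $k<h^2$ and $z_k\ge6\beta$, Lemma~\ref{lem:insert} gives
$z_{k+1}\ge2z_k$. So $z_0\ge6\beta$ would imply
$z_{h^2}\ge2^{h^2}\cdot6\beta=6$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
Take $h$ as in the theorem and $Q=19nq$. Since $h\le n/2$ and
$4^h\le N/(256n^3q)$, we have $48h^24^hQ\le N$. Positivity of $h$ also
gives $n\ge10$.

Call a word $w$ \emph{good} for a cut and an extension if it gives error at
most $1/3$ on every input. Run the decoder $18n+1$ times with the same word
and independent coins, and take the majority. This uses at most $Q$
queries. If $w$ is good, Hoeffding's inequality bounds the error on each
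input by $e^{-n}$. With probability at least $1-(2/e)^n\ge1/2$ over the
coins, all inputs are then decided correctly.

For a fixed word and fixed coins, the repeated decoder is a deterministic
decoder to which Theorem~\ref{thm:success} applies. Averaging over the
coins shows that a fixed $w$ is good for the random cut and extension with
probability at most $12\cdot2^{-h^2}$. Fewer than $2^{h^2-4}$ words have
length at most $h^2-5$. With probability at least $1/4$, none of them is
good.
\end{proof}

\section*{AI disclosure}
The AI model Claude developed the proofs in this paper and wrote the text.

\end{document}
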